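# Singular Riemannian foliations on symmetric spaces of nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Euclidean factor enters a singular Riemannian foliation of a nonnegatively curved symmetric space $M\times\mathbb R^k$, with $M$ compact. Every such foliation arises from a foliation of $M$, or from a cone over a foliation of $M\times\mathbb S^{m-1}$, by means of commuting screw motions. No homogeneity, polarity or closedness of the leaves is assumed. The result extends to normal homogeneous spaces $M$, but fails for Berger spheres arbitrarily close to the round one. As an application, we classify the regular Riemannian foliations of $\mathbb S^n\times\mathbb R^k$ for all $n\ge2$ and all $k$.

*2020 Mathematics Subject Classification:* 53C12, 53C35.

## 1. Introduction and main results

A singular Riemannian foliation divides a Riemannian manifold into connected equidistant submanifolds, its leaves. It is *regular* if all leaves have the same dimension, and *homogeneous* if they are the orbits of a group of isometries. The notion covers isometric actions, Riemannian submersions and isoparametric families. It matters especially in nonnegative curvature, where quotients are the main source of examples.

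A long-standing problem is to describe these foliations on symmetric spaces of nonnegative curvature (for submersions from compact Lie groups, see [Gro02, Problem 5.4]). Such a space is a product $M\times\mathbb R^k$ with $M$ compact and symmetric (see [Wol11, Th. 8.3.12] and [OST26, Sect. 6]).

Most earlier work treats one factor at a time. The regular foliations of round spheres were classified by Gromoll, Grove, Wilking and Lytchak [GG88, Wil01, LW16]. Lin, Mendes and Radeschi [LMR25] recently proved that foliations with closed leaves on compact normal homogeneous spaces are algebraic. On $\mathbb R^k$, every regular foliation is given by a group of screw motions, by work of Gromoll and Walschap [GW97, GW01] completed in [FGLT15, SW20]. For singular foliations of $\mathbb R^k$ with closed leaves, Boltner [Bol07] found an affine leaf, and obtained a description by screw motions under additional hypotheses.

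When both factors are present, the results we know of require strong assumptions. Gromoll and Tapp [GT03, Lem. 2.1] proved that Riemannian submersions from $\mathbb S^2\times\mathbb R$ with one-dimensional fibers are homogeneous. There are splitting theorems for polar foliations [Lyt14, LR22]. Otero, Solonenko and Tamaru [OST26] showed that cohomogeneity-one actions on simply connected spaces $M\times\mathbb R^k$ decompose. In higher codimension the two factors can be coupled, and the purpose of this article is to describe the coupling in general.

We call a compact connected Riemannian manifold *admissible* if it is the base of a Riemannian submersion from a compact symmetric space. Compact symmetric spaces, compact normal homogeneous spaces and biquotients with metrics induced from bi-invariant ones are all admissible. We write $S_r\subseteq\mathbb R^m$ for the sphere of radius $r\ge0$ about the origin.

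**Theorem A.** *Let $M$ be admissible. A partition of $M\times\mathbb R^k$ is a singular Riemannian foliation if and only if, after a rigid motion of $\mathbb R^k=\mathbb R^m\times\mathbb R^l$, it is a screw extension, as defined below, of a singular Riemannian foliation $\mathcal F'$ of $M\times\mathbb R^m$ whose leaves lie in the sets $M\times S_r$.*

*If $m\geq1$, any such $\mathcal F'$ is a cone: it is invariant under the homotheties of $\mathbb R^m$, and it is determined by its restriction to the compact manifold $M\times\mathbb S^{m-1}$, which is again a singular Riemannian foliation.*

Let $\mathcal F'$ be a singular Riemannian foliation of a complete manifold $Z$. A *screw datum* for $\mathcal F'$ consists of complete vector fields $V_1,\dots,V_l$ on $Z$ such that:

1. their flows $\phi^1,\dots,\phi^l$ permute the leaves and induce commuting flows on the set of leaves;
2. each $\langle V_a,\gamma'\rangle$ is constant along every geodesic $\gamma$ orthogonal to the leaves.

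In other words, the $V_a$ are commuting transverse Killing fields. For $x\in\mathbb R^l$, put $\phi_x=\phi^1_{x_1}\circ\dots\circ\phi^l_{x_l}$. The *screw extension* of $\mathcal F'$ is the partition of $Z\times\mathbb R^l$ into the sets
$$\{(\phi_x(z),x)\mid z\in L',\ x\in\mathbb R^l\},\qquad L'\in\mathcal F'.$$
It is invariant under the translations of $\mathbb R^l$.

**Remark 1.1.** Theorem A describes foliations of $M\times\mathbb R^k$ in terms of foliations of compact spaces. It does not list the latter, which are unclassified even on spheres. The Euclidean theory mentioned above is the case in which $M$ is a point.

The proof has two main steps. The first is a soul construction that needs no curvature assumption. We call a foliation *cobounded* if the distance function to one leaf, equivalently to every leaf, is bounded.

**Theorem B.** *Let $M$ be any compact connected Riemannian manifold and $\mathcal F$ a singular Riemannian foliation of $M\times\mathbb R^k$. There is an affine subspace $E\subseteq\mathbb R^k$ such that $M\times E$ is a union of leaves and lies within bounded distance of each leaf.*

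The tubes around $M\times E$ then carry cobounded foliations. These are handled in the second step, which is the core of the argument.

**Theorem C.** *If $M$ is admissible, every cobounded singular Riemannian foliation of $M\times\mathbb R^k$ is invariant under all translations of $\mathbb R^k$.*

To prove it, we show that a failure of translation invariance makes the volume of the leaves grow polynomially along an open set of horizontal geodesics. This is incompatible with the volume growth of $\mathbb R^k$. Homogeneity and positive curvature of $M$ would not be enough:

**Example 1.2** (Berger spheres). Let $(\mathbb S^3,g_0)$ be the unit quaternions, fix $0<\varepsilon<1$, and put $V(p)=\varepsilon ip$. Let $g_\varepsilon$ be the Berger metric whose dual is $g_0^*-V\otimes V$. The map $(p,x)\mapsto e^{i\varepsilon x}p$ is a Riemannian submersion from $(\mathbb S^3,g_\varepsilon)\times\mathbb R$ onto $(\mathbb S^3,g_0)$. Compose it with the quotient by left multiplication by $\{e^{jt}\}$. The fibers form a cobounded regular Riemannian foliation. They meet $\mathbb S^3\times\{x\}$ in the orbits of the circle generated by $e^{-i\varepsilon x}je^{i\varepsilon x}$, and these orbits depend on $x$. So Theorems A and C fail for $M=(\mathbb S^3,g_\varepsilon)$.

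For regular foliations and $M=\mathbb S^n$, we turn Theorem A into a complete list. We denote the octonions by $\mathbb O$.

**Theorem D.** *Let $n\ge2$. Up to congruence, the regular Riemannian foliations of $\mathbb S^n\times\mathbb R^k$ are exactly those with leaves*
$$\{(\rho(x)z,x)\mid z\in L',\ x\in\mathbb R^l\},\qquad L'\in\mathcal F'.$$
*Here $k=m+l$, the map $\rho\colon\mathbb R^l\to\mathsf{SO}_{n+1}\times\mathsf{SO}_m$ is a Lie group homomorphism whose image preserves $\mathcal F'$, and the leaves of the foliation $\mathcal F'$ of $\mathbb S^n\times\mathbb R^m$ are given by one of the following:*

(a) *The orbits of a representation $\mathsf G\to\mathsf{SO}_{n+1}\times\mathsf{SO}_m$, where $\mathsf G$ is trivial, $\mathbb R$ or $\mathsf{SU}_2$ and acts locally freely on $\mathbb S^n$.*

(b) *The spheres $\mathbb S^n\times\{w\}$.*

(c) *For $n=15$, the sets $F\times\{w\}$, where $F$ is a fiber of the Hopf fibration $\mathbb S^{15}\to\mathbb S^8$.*

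(d) *For $n=7$ and $m\ge8$, the fibers of the map $(y,w,w')\mapsto(yw,w')$ on $\mathbb S^7\times\mathbb O\times\mathbb R^{m-8}$.*

*Consequently, $\mathbb S^n\times\mathbb R^k$ has an inhomogeneous regular Riemannian foliation if and only if $n=15$, or $n=7$ and $k\ge8$.*

Item (d) comes from the classical parallelization of $\mathbb S^7$; the content of the theorem is that the list is complete.

Several of our tools have precedents. Theorem B adapts the soul construction of [CG72], which was applied to Euclidean foliations in [GW97, Bol07]. The principle that focal points control the mean curvature of the leaves appears in [AR15, LR22, LMR25], and we prove the version we need using entire functions. The volume form of the leaves also plays a role in [GW01], and the horizontal geodesic flow is studied in [LT10].

Section 2 collects known facts. Theorems B and C are proved in Sections 3 and 4, and combined into Theorem A in Section 5. Section 6 contains the proof of Theorem D.

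## 2. Preliminaries

We refer to [Mol88, Ch. 6] and [LW24, Sect. 18] for the general theory.

### 2.1. Foliations and their leaves

Let $X$ be a complete connected Riemannian manifold. A *singular Riemannian foliation* $\mathcal F$ is a partition of $X$ into connected injectively immersed submanifolds with two properties. First, their tangent spaces $\mathcal V_z$ are spanned by smooth vector fields tangent to all leaves. Second, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. From now on we simply say *foliation*.

The vectors in $\mathcal H_z=\mathcal V_z^\perp$ are *horizontal*. They form a closed subset $\mathcal H$ of $TX\cong T^*X$ that is invariant under the geodesic flow $\Phi_t$. A union of leaves is *saturated*. A point is *regular* if its leaf has the maximal dimension $d$. The regular points form an open dense set $X_{\rm reg}$, and we write $\mathcal H_{\rm reg}$ for the part of $\mathcal H$ over it. The dimension of the leaves is lower semicontinuous.

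We use equidistance in two forms. Locally, each point lies in a *plaque* $P$, a small open piece of its leaf, with a tubular neighborhood in which every plaque has constant distance from $P$. Globally, for any leaves $L$ and $L'$, closed or not, the function $d(\cdot,L')$ is constant on $L$.

### 2.2. Holonomy Jacobi fields

For $\xi\in TX$, let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. We identify $T_\xi TX$ with the space of Jacobi fields along $\gamma_\xi$. The symplectic form is then $\Omega(I,J)=\langle I',J\rangle-\langle I,J'\rangle$.

Near a regular point, $\mathcal F$ is given by a Riemannian submersion $\sigma$ onto a *local quotient* $B$. The submanifold $\mathcal H_{\rm reg}$ is coisotropic, and its characteristic foliation $\widehat{\mathcal F}$ is given locally by the fibers of $d\sigma\colon\mathcal H_{\rm reg}\to TB$. Lifting a path in a leaf of $\mathcal F$ to the leaves of $\widehat{\mathcal F}$ gives a linear isometry between horizontal spaces.

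The tangent space of $\widehat{\mathcal F}$ at $\xi$ is the isotropic subspace $W_\xi=(T_\xi\mathcal H_{\rm reg})^\Omega$, whose elements are the *holonomy fields*. Choose a basis $J_1,\dots,J_d$ of $W_\xi$ that is orthonormal at $t=0$, and put
$$\Theta_\xi(t)=|J_1(t)\wedge\dots\wedge J_d(t)|.$$
This is a continuous function of $(\xi,t)$.

The equifocality theorem [AT08] states that if $\xi_s$ is a curve in a leaf of $\widehat{\mathcal F}$, then for each $t$ the curve $s\mapsto\gamma_{\xi_s}(t)$ runs in a single leaf of $\mathcal F$. Hence holonomy fields are always tangent to the leaves, and $\Theta_\xi(t)=0$ whenever $\gamma_\xi(t)$ is singular.

If $\gamma_\xi(t)$ is regular, then near $\xi$ the symplectic map $\Phi_t$ restricts to a local diffeomorphism of $\mathcal H_{\rm reg}$. It therefore preserves $\widehat{\mathcal F}$, so $\Theta_\xi(t)>0$. It also induces a local symplectic map $TB\to TB'$ between the tangent bundles of local quotients.

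Let $\mu$ be the measure on $\mathcal H_{\rm reg}$ given by the volume of $X$ and the Lebesgue measures of the spaces $\mathcal H_z$. Locally, $\mu$ is the product of the volume of the leaves and the Liouville measure of $TB$. Thus
$$\text{the Jacobian of }\Phi_t\text{ at }\xi\text{ with respect to }\mu\text{ is }\Theta_\xi(t),\quad\text{provided that }\Theta_\xi(t)>0.\tag{2.1}$$

### 2.3. Foliations and actions on spheres

The following results are needed only in Section 6.

**(S1)** [LW16, Cor. 1.2] A regular foliation of the round $\mathbb S^n$ with $0<d<n$ is given by a locally free isometric action of $\mathbb R$ or $\mathsf{SU}_2$, or is congruent to the Hopf fibration $\mathbb S^{15}\to\mathbb S^8$. In particular, a nonconstant Riemannian submersion from $\mathbb S^n$ with connected fibers is an isometry or a Hopf fibration onto $\mathbb CP^s$, $\mathbb HP^s$ or $\mathbb S^8$.

**(S2)** [Wil07, Th. 1] If a foliation of a complete positively curved manifold has more than one leaf, any two points are joined by a piecewise smooth horizontal curve.

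**(S3)** (See [GWZ86].) The fibration $\mathbb S^{15}\to\mathbb S^8$, with its horizontal distribution, is associated with the bundle $\mathsf{Spin}_9\to\mathbb S^8$ and its canonical connection. So $\mathsf{Spin}_9$ induces $\mathsf{SO}_9$ on the base, and the holonomy group acts on a fiber as $\mathsf{SO}_8$. No nonzero Killing field is tangent to all fibers.

**(S4)** (Montgomery–Samelson, Borel, Onishchik; see [Oni94].) Modulo its kernel, a transitive action of a compact connected Lie group on $\mathbb CP^s$, $\mathbb HP^s$ or $\mathbb S^8$ is equivalent to the standard action of a special unitary group, a compact symplectic group, or $\mathsf{Spin}_9$. On $\mathbb S^3$ it is equivalent to that of $\mathsf{SU}_2$, $\mathsf U_2$ or $\mathsf{SO}_4$.

## 3. Foliations on products with a compact factor

In this section, $M$ is any compact connected Riemannian manifold and $\mathcal F$ is a foliation of $X=M\times\mathbb R^k$. Write $\bar z$ for the Euclidean component of $z\in X$. If $|\bar y_i|\to\infty$ and $\bar y_i/|\bar y_i|\to e$, then the compactness of $M$ gives
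$$d(p,y_i)-d(z,y_i)\longrightarrow\langle\bar z-\bar p,e\rangle\qquad\text{for all }p,z\in X.\tag{3.1}$$
For a leaf $L$, let $C_L$ be the closed convex hull of $\{\bar p\mid p\in L\}$.

**Lemma 3.1.** *The set $M\times C_L$ is saturated and lies within bounded distance of $L$.*

*Proof.* Let $z\in M\times C_L$, and suppose that a point $z'$ of the same leaf lies outside $M\times C_L$. Choose a unit vector $e$ and $\delta>0$ with $\langle\bar z'-\bar p,e\rangle\ge\delta$ for all $p\in L$. The translate $z'+ie$, for $i\in\mathbb N$, has distance $i$ from $z'$ and distance at least $i+\delta$ from $L$. By equidistance, its leaf contains a point $y_i$ with $d(y_i,z)\le i+\delta/2$ and $d(y_i,L)\ge i+\delta$. Along a subsequence, (3.1) yields a unit vector $e'$ with $\langle\bar z-\bar p,e'\rangle\ge\delta/2$ for all $p\in L$. This contradicts $\bar z\in C_L$.

Now fix $z\in L$ and suppose that $d(\cdot,L)$ is unbounded on $M\times C_L$. Moving points along their leaves, we find $y_i\in M\times C_L$ with $d(y_i,L)\to\infty$ and $d(y_i,z)\le d(y_i,L)+1$. We may assume that $\bar y_i/|\bar y_i|\to e$. Then $C_L$ contains the ray from $\bar z$ in the direction $e$. But (3.1) gives $\langle\bar p-\bar z,e\rangle\le1$ for all $p\in L$, a contradiction. ∎

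*Proof of Theorem B.* Choose $L$ so that $C=C_L$ has the least possible dimension. Suppose that the relative boundary $\partial C$ is nonempty. The flow of a compactly supported vector field tangent to $\mathcal F$ preserves the topological manifold $M\times C$, and hence its boundary $M\times\partial C$. Compositions of such flows act transitively on each leaf, so $M\times\partial C$ is saturated. Therefore $z\mapsto d(\bar z,\partial C)$ is constant on leaves.

By Lemma 3.1 and equidistance, all leaves in $M\times C$ meet one fixed closed ball. So $d(\cdot,\partial C)$ attains its maximum on $C$. As this function is concave, the maximum set $C'$ is closed and convex, and it has smaller dimension than $C$. Since $M\times C'$ is saturated, any leaf in it contradicts the choice of $L$.

Thus $\partial C=\varnothing$, and $E=C$ is an affine subspace. Lemma 3.1 and equidistance give the remaining assertions. ∎

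Next, let $E$ be any linear subspace for which $M\times E$ is saturated, and write $X=M\times\mathbb R^m\times E$. By equidistance, the tubes $Y_r=M\times S_r\times E$ are saturated. Part (a) below is a variant of Molino's homothety lemma.

**Lemma 3.2.** (a) *The maps $h_s(p,w,x)=(p,sw,x)$, $s>0$, permute the leaves of $\mathcal F$.*

(b) *The restriction of $\mathcal F$ to each component of $Y_r$ is a foliation for the product metric.*

*Proof.* (a) Let $z\in Y_r$ with $r>0$, and let $P$ be a plaque through $z$. For $s$ near $1$, the point $h_s(z)$ lies in the tubular neighborhood of $P$. Its plaque $P'$ is contained in $Y_{sr}$ and has constant distance $|1-s|r$ from $P$. Points of $Y_r$ and $Y_{sr}$ at this distance are related by $h_s$, so $P'\subseteq h_s(P)$. Since $\dim P'\ge\dim P$ by semicontinuity, we get $dh_s(\mathcal V_z)=\mathcal V_{h_s(z)}$. Hence $dh_s^{-1}(\mathcal V_{h_s(z)})$ is locally constant in $s$, and so constant. On $Y_0$, the map $h_s$ is the identity.

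(b) This is clear for the totally geodesic $Y_0$. For $r>0$, the geodesic spray of $Y_r$ is the restriction of the sum of two vector fields on $T(X\setminus Y_0)$. One is the spray of $X$. The other moves each vector $\xi$ along the line $\xi+\mathbb R\nabla r$. As $\nabla r$ is horizontal, both local flows preserve the closed set $\mathcal H$. By the Trotter product formula, so does the flow of their sum. ∎

## 4. Cobounded foliations on symmetric spaces

This section is devoted to Theorem C. Let $\widetilde M\to M$ be a Riemannian submersion from a compact symmetric space. The components of the preimages of the leaves form a foliation of $\widetilde M\times\mathbb R^k$. It is cobounded if $\mathcal F$ is, and its translation invariance implies that of $\mathcal F$. We therefore assume throughout the section that $X=M\times\mathbb R^k$ is symmetric.

### 4.1. The volume of the holonomy fields

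Coboundedness is not needed in this subsection. In a parallel frame along a geodesic of $X$, the Jacobi equation reads $J''+RJ=0$ with $R$ constant, symmetric and positive semidefinite. In particular, Jacobi fields extend to entire functions of $t$.

**Lemma 4.1.** *Let $W$ be an isotropic space of Jacobi fields. A nonzero $J\in W\otimes\mathbb C$ has only real zeros.*

*Proof.* Let $J(\zeta)=0$ with $\zeta\neq0$, and put $f(s)=J(s\zeta)$. We use the Hermitian extension of the metric. Isotropy implies that $c=\langle J'(0),J(0)\rangle$ is real. Pairing $f''+\zeta^2Rf=0$ with $f$ and integrating over $[0,1]$ gives
$$a\zeta^2-c\zeta-b=0,\qquad a=\int_0^1\langle Rf,f\rangle\ge0,\quad b=\int_0^1|f'|^2>0.$$
All solutions of this equation are real. ∎

**Lemma 4.2.** *For each $t$, the function $\xi\mapsto\Theta_\xi(t)$ is constant on the leaves of $\widehat{\mathcal F}$. In particular, the mean curvature vector of the regular leaves projects to the local quotients.*

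*Proof.* Let $\xi\in\mathcal H_z$ with $z$ regular, and let $q=\dim\mathcal H_z$. Choose Jacobi fields $I_1,\dots,I_q$ that vanish at $0$ and whose initial derivatives form an orthonormal basis of $\mathcal H_z$. Together with $W_\xi$, they span a Lagrangian subspace. In a suitably oriented parallel orthonormal frame, put
$$F_\xi(t)=\det(J_1,\dots,J_d,I_1,\dots,I_q)(t)=t^q(1+O(t)).$$
This function is real on $\mathbb R$, and it is a finite linear combination of functions $t^je^{i\alpha t}$ with $\alpha\in\mathbb R$. By Lemma 4.1, all its zeros are real.

Let $\xi_s$ be a curve in a leaf of $\widehat{\mathcal F}$. By equifocality, the set of times $t$ at which $\gamma_{\xi_s}(t)$ is singular does not depend on $s$. At these times $F_{\xi_s}$ vanishes. At any other time,
$$|F_{\xi_s}(t)|=\Theta_{\xi_s}(t)\,D_s(t),\qquad\Theta_{\xi_s}(t)>0,\tag{4.1}$$
where $D_s(t)$ is the volume spanned by the horizontal components of the $I_a(t)$. This volume is the Jacobian, at $d\sigma(\xi_s)$, of the map $T_{\sigma(z)}B\to B'$ that $\Phi_t$ induces on local quotients. So $D_s(t)$ does not depend on $s$.

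It follows that the entire functions $F_{\xi_s}$ all have the same zeros. By Hurwitz's theorem on zeros, the multiplicities are also independent of $s$. Hadamard's factorization theorem and the normalization at $0$ give $F_{\xi_s}=e^{bt}F_{\xi_0}$, with $b$ real. All exponents in both $F_{\xi_s}$ and $F_{\xi_0}$ are purely imaginary, so $b=0$. By (4.1), $\Theta_{\xi_s}(t)$ is independent of $s$ for $t$ outside a discrete set, and hence for all $t$.

The last assertion holds because $-\Theta_\xi'(0)$ is the mean curvature in the direction $\xi$. ∎

The $\mathbb R^k$-component of a Jacobi field is an affine function of $t$. The next lemma shows that $\Theta_\xi$ detects its slope.

**Lemma 4.3.** *If some $J\in W_\xi$ has a nonconstant $\mathbb R^k$-component, then*
$$\liminf_{T\to\infty}\frac1{T^2}\int_0^T\Theta_\xi(t)\,dt>0.$$

*Proof.* For a Jacobi field $I$, let $NI$ be the component of $I'$ in $\ker R$, which is a constant Jacobi field. The shift $I\mapsto I(\cdot+t)$ factors as $U_te^{tN}$. Here $U_t$ is the identity on fields with values in $\ker R$, and the shift on fields with values in $(\ker R)^\perp$. The map $e^{tN}$ is symplectic and unipotent. The entries of $U_t$ are trigonometric polynomials with real frequencies.

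Extend these maps to the $d$-th exterior power, with $N$ acting as a derivation. Let $\Pi=J_1\wedge\dots\wedge J_d$, and let $\mathrm{ev}$ denote evaluation at $0$. Then
$$\Theta_\xi(t)=|\mathrm{ev}(U_te^{tN}\Pi)|.$$
If $N\Pi=0$, then $N$ preserves $W_\xi$, and isotropy gives $0=\Omega(J,NJ)=|NJ|^2$. As $\mathbb R^k\subseteq\ker R$, this contradicts the hypothesis. So there is a largest $j\ge1$ with $\Pi_\infty=N^j\Pi/j!\neq0$.

Since $\Pi_\infty=\lim_{t\to\infty}t^{-j}e^{tN}\Pi$, the element $\Pi_\infty$ is decomposable and represents an isotropic subspace. It is fixed by $e^{tN}$, so $P(t)=\mathrm{ev}(U_t\Pi_\infty)$ is the wedge product of a basis of that subspace, evaluated at time $t$. By Lemma 4.1, $P(i)\neq0$. Thus $P$ is a nonzero trigonometric polynomial, and $|P|$ has positive mean value on $\mathbb R$. Finally,
$$\Theta_\xi(t)=t^j|P(t)|+O(t^{j-1})\qquad\text{as }t\to\infty,$$
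and the claim follows. ∎

### 4.2. The proof of Theorem C

**Proposition 4.4.** *If $\mathcal F$ is cobounded, every holonomy field has a constant $\mathbb R^k$-component.*

*Proof.* For $z\in X_{\rm reg}$ and $T>0$, define
$$f_T(z)=\frac1T\int_0^T\int_{\xi\in\mathcal H_z,\ |\xi|<1}\Theta_\xi(t)\,d\xi\,dt.$$
This function is continuous, and it is constant on leaves by Lemma 4.2. Let $X_\varrho=\{z\in X_{\rm reg}\mid|\bar z|<\varrho\}$. The map $\Phi_t$ is injective, and for $0\le t\le T$ it moves the base point of a vector of length less than $1$ by at most $T$. So (2.1) gives
$$\int_{X_\varrho}f_T\le c\,(\varrho+T)^k,\tag{4.2}$$
with $c$ independent of $\varrho$ and $T$.

Suppose that the proposition fails. The set of $\xi$ satisfying the hypothesis of Lemma 4.3 is then nonempty, open in $\mathcal H_{\rm reg}$, and invariant under positive scaling. By Fatou's lemma, $\liminf f_T(z)/T>0$ for all $z$ in a nonempty open set. That set is covered by the sets
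$$A_i=\{z\in X_{\rm reg}\mid f_T(z)\ge\sqrt T\ \text{ for all }T\ge i\},\qquad i\in\mathbb N,$$
which are saturated and closed in $X_{\rm reg}$. By Baire's theorem, some $A_i$ contains a ball, say of radius $\varepsilon$. By equidistance, $A_i$ contains the $\varepsilon$-neighborhood of an entire leaf.

Since $\mathcal F$ is cobounded, every ball of some fixed large radius contains an $\varepsilon$-ball lying in $A_i$. Hence $\operatorname{vol}(A_i\cap X_\varrho)\ge c'\varrho^k$ for large $\varrho$, with $c'>0$. Letting $\varrho\to\infty$ in (4.2) gives $c'\sqrt T\le c$ for all $T\ge i$, which is impossible. ∎

To pass from regular points to all points, we use the following observation.

**Lemma 4.5.** *The set $\mathcal H_{\rm reg}$ is dense in $\mathcal H$.*

*Proof.* Let $\xi$ be a short vector normal to a plaque $P$. Since regular points are dense, there are vectors $\xi_i\to\xi$ normal to $P$ with $\exp(\xi_i)$ regular. Along a horizontal geodesic through a regular point, $\Theta^2$ is analytic and not identically zero, so the singular times are discrete. Hence each $\xi_i$ lies in the closure of $\mathcal H_{\rm reg}$. ∎

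By lifting, Lemma 4.5 holds for every admissible $M$.

*Proof of Theorem C.* Fix $e\in\mathbb R^k$, and let $\tau_t$ be the translation by $te$. The derivative of the function $\xi\mapsto\langle\xi,e\rangle$ in the direction of $J\in W_\xi$ is $\langle J',e\rangle$, which vanishes by Proposition 4.4. The Hamiltonian vector field of this function generates $d\tau_t$, and it therefore lies in $W_\xi^\Omega=T_\xi\mathcal H_{\rm reg}$. Consequently, as long as the path $\tau_t(z)$ stays in $X_{\rm reg}$, the map $\tau_t$ sends the germ of $\mathcal F$ at $z$ to its germ at $\tau_t(z)$.

We claim that this path never leaves $X_{\rm reg}$. Choose $\varepsilon>0$ such that $\Theta_\xi>0$ on $[0,\varepsilon]$ for all unit vectors $\xi\in\mathcal H_z$. As $\tau_t$ is an isometry, the same holds at $\tau_t(z)$ for as long as the path has remained regular. A shortest geodesic to the closed saturated set $X\setminus X_{\rm reg}$ is horizontal. So $\tau_t(z)$ keeps distance at least $\varepsilon$ from that set, which proves the claim.

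Thus $d\tau_t$ preserves $\mathcal H_{\rm reg}$. By Lemma 4.5 it preserves $\mathcal H$, and hence $\mathcal V$. So $\tau_t$ permutes the leaves. ∎

## 5. Screw extensions

We first check that the construction in the introduction yields foliations, and then show that it yields all of them.

**Lemma 5.1.** *A screw extension is a singular Riemannian foliation of $Z\times\mathbb R^l$.*

*Proof.* It is the image of the partition $\{L'\times\mathbb R^l\}$ under the diffeomorphism $(z,x)\mapsto(\phi_x(z),x)$, so the smoothness condition holds. Write $\partial_a$ for the coordinate fields of $\mathbb R^l$. Since the flows commute on the set of leaves, the tangent spaces of the new leaves are spanned by those of $\mathcal F'$ and the fields $V_a+\partial_a$. A vector $(u,v)$ is thus horizontal exactly when $u$ is horizontal for $\mathcal F'$ and $v_a=-\langle V_a,u\rangle$ for all $a$. Both conditions persist along geodesics. ∎

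*Proof of Theorem A.* Lemma 5.1 gives the "if" part. The assertions about cones follow from Lemma 3.2 with $E=\{0\}$, and from Lemma 4.5, which recovers the horizontal vectors over $M\times\{0\}$ as limits.

Conversely, let $\mathcal F$ be a foliation of $M\times\mathbb R^k$. After a rigid motion, the subspace in Theorem B is $E=\{0\}\times\mathbb R^l$. Put $Z=M\times\mathbb R^m$ and identify it with $Z\times\{0\}$. Each component of a tube $Y_r$ is the product of $E$ with an admissible manifold. By Lemma 3.2 and Theorem B, it carries a cobounded foliation. Theorem C then shows that the translations of $E$ permute the leaves of $\mathcal F$.

We claim that every $\mathcal V_z$ projects onto $E$. Otherwise, a unit vector $e\in E$ is horizontal at a point $z$ of a leaf $L$. Let $P$ be a plaque through $z$. For small $t>0$, the translate $P+te$ lies in a leaf, so near $z+te$ it has constant distance $t$ from $P$. For $z'\in P$ near $z$, the segment from $z'$ to $z'+te$ realizes this distance, so $e$ is horizontal at $z'$. The set of points of $L$ at which $e$ is horizontal is therefore open and closed. Hence $\langle\bar z,e\rangle$ is constant on $L$. This is impossible, because $M\times E$ lies within bounded distance of $L$.

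By a partition of unity, there are smooth vector fields $V_a$ on $Z$ such that $V_a+\partial_a$ is tangent to $\mathcal F$ along $Z$. By translation invariance, it is tangent to $\mathcal F$ everywhere. Each $V_a$ is tangent to the compact sets $M\times S_r$, so it is complete. Following the flows of the fields $V_a+\partial_a$, we see that every leaf $L$ satisfies
$$L=\{(\phi_x(z),x)\mid z\in L\cap Z,\ x\in\mathbb R^l\}.$$
In particular, the transverse intersection $L\cap Z$ is connected. Let $\mathcal F'$ be the partition of $Z$ into these intersections. Its tangent spaces are spanned by smooth fields, obtained from fields tangent to $\mathcal F$ by subtracting multiples of the $V_a+\partial_a$. The map $\phi^a_t$ sends $L\cap Z$ to $(L-t\partial_a)\cap Z$. So the flows permute the leaves of $\mathcal F'$ and commute on the set of leaves.

Finally, let $u$ be orthogonal to a leaf of $\mathcal F'$, and put $v_a=-\langle V_a,u\rangle$. Then $(u,v)$ is horizontal for $\mathcal F$, so $t\mapsto(\gamma_u(t),tv)$ is a horizontal geodesic. By translation invariance, $\gamma_u$ remains orthogonal to $\mathcal F'$ and $\langle V_a,\gamma_u'\rangle=-v_a$ is constant. Thus $\mathcal F'$ is a foliation and the $V_a$ form a screw datum. ∎

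## 6. Regular foliations on $\mathbb S^n\times\mathbb R^k$

In this section we prove Theorem D. Let $\mathcal F$ be a regular foliation of $\mathbb S^n\times\mathbb R^k$, where $n\ge2$ and, after rescaling, the sphere has radius one. The foliation $\mathcal F'$ of $Z=\mathbb S^n\times\mathbb R^m$ given by Theorem A is then regular, and we now write $d$ for its dimension. It restricts to a regular foliation $\mathcal F_0$ of $\mathbb S^n\times\{0\}$, also of dimension $d$. We first determine $\mathcal F'$, and then the screw datum.

### 6.1. The connection form

By Lemma 3.2(a) and continuity at $w=0$, the tangent space of $\mathcal F'$ at $(y,w)$ is a graph over $T_y\mathcal F_0$. The graphing map is smooth and homogeneous of degree one in $w$, hence linear in $w$. Since $|w|$ is constant on leaves, we get
$$T_{(y,w)}\mathcal F'=\{(Y,\omega(Y)w)\mid Y\in T_y\mathcal F_0\}$$
for an $\mathfrak{so}_m$-valued one-form $\omega$ along the leaves of $\mathcal F_0$. A vector $(u,\nu)$ at $(y,w)$ is horizontal if and only if $u$ lies in
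$$A_{w,\nu}=\{u\in T\mathbb S^n\mid\langle u,Y\rangle=-\langle\omega(Y)w,\nu\rangle\text{ for all }Y\text{ tangent to }\mathcal F_0\}.$$

**Lemma 6.1.** (a) *Each $A_{w,\nu}$ is invariant under the geodesic flow of $\mathbb S^n$.*

(b) *For every holonomy field $J$ of $\mathcal F_0$, the matrix $\omega(J(t))$ is independent of $t$.*

*Proof.* (a) By Lemma 3.2(a), $\mathcal F'$ is Riemannian for each metric $g_{\mathbb S}+s^2g_{\mathbb R}$. The set of covectors annihilating its leaves is thus invariant under all the maps $\Phi^{\mathbb S}_t\times\Phi^{\mathbb R}_{t/s^2}$. The group they generate contains $\Phi_t^{\mathbb S}\times\mathrm{id}$.

(b) Let $J$ be a holonomy field along $\gamma_{u_0}$, and choose $u_1\in A_{w,\nu}$ with the same base point as $u_0$. Let $I$ be the Jacobi field of the variation with initial vectors $u_0+\varepsilon u_1\in A_{w,\varepsilon\nu}$. Fix $t$, and extend $J(t)$ to a vector field $Y$ tangent to $\mathcal F_0$. The function $u\mapsto\langle u,Y\rangle$ vanishes on horizontal vectors, so its differential at $\gamma_{u_0}'(t)$ is $\Omega(\cdot,J)$. By (a),
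$$\langle\Phi_t(u_0+\varepsilon u_1),Y\rangle=-\varepsilon\langle\omega(Y)w,\nu\rangle.$$
Differentiating at $\varepsilon=0$ gives $\Omega(I,J)=-\langle\omega(J(t))w,\nu\rangle$. The left-hand side does not depend on $t$. ∎

**Proposition 6.2.** *If $d<n$, then $\mathcal F'$ is as in item (a) or (c) of Theorem D.*

*Proof.* The case $d=0$ is trivial, so we apply (S1). Suppose that $\mathcal F_0$ is given by a locally free action of $\mathsf G=\mathbb R$ or $\mathsf{SU}_2$. Each action field $K$ restricts to a holonomy field along horizontal geodesics. By Lemma 6.1(b) and (S2), $\omega(K)$ is constant on $\mathbb S^n$. So $(K,\omega(K)w)$ is a Killing field of $Z$, and it is the unique lift of $K$ tangent to $\mathcal F'$. By uniqueness, lifting respects brackets. We obtain a representation of $\mathsf G$ whose orbits are the leaves.

If $\mathcal F_0$ is the Hopf fibration $\mathbb S^{15}\to\mathbb S^8$, Lemma 6.1(b) shows that the restriction of $\omega$ to a fiber is invariant under the holonomy group. By (S3), its entries are $\mathsf{SO}_8$-invariant one-forms on $\mathbb S^7$. Hence $\omega=0$. ∎

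### 6.2. The case of a single leaf in the sphere

Suppose that $d=n$. Then $\omega$ is a flat connection over the simply connected $\mathbb S^n$. So the leaves of $\mathcal F'$ are the fibers of $\pi(y,w)=a(y)w$, for a smooth map $a\colon\mathbb S^n\to\mathsf{SO}_m$ that equals the identity at some point. We have $\omega=-a^{-1}da$, and we put $\theta=da\,a^{-1}$.

For $\lambda\in\mathbb R^m$, the gradient of $\langle\pi,\lambda\rangle$ has squared norm $|\lambda|^2+|\langle\theta_y(\cdot)v,\lambda\rangle|^2$, where $v=\pi(y,w)$. The fibers of $\pi$ are therefore equidistant precisely when
$$Q(v,\lambda)=|\langle\theta_y(\cdot)v,\lambda\rangle|^2\quad\text{does not depend on }y.\tag{6.1}$$
Let $\mathsf H_0\subseteq\mathsf{SO}_m$ be the connected subgroup whose Lie algebra is generated by the values of $\theta$, and let $\mathsf H$ be its closure. The map $a$ takes values in $\mathsf H_0$.

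**Lemma 6.3.** *For each $w$, the map $\psi_w(y)=a(y)w$ is a Riemannian submersion from $\mathbb S^n$ onto the orbit $\mathsf Hw$, equipped with the metric dual to $Q$.*

*Proof.* By (6.1), the space $D_v=\theta_y(T_y\mathbb S^n)v$ does not depend on $y$. The image of $d\psi_w$ at $y$ is $D_{\psi_w(y)}$.

We first show that $\psi_w$ has constant rank. The set $A_{w,\nu}$ is the graph of a vector field $u_\nu$ that depends linearly on $\nu$. These fields span $(\ker d\psi_w)^\perp$, and their integral curves are geodesics by Lemma 6.1(a). Let $\gamma$ be an integral curve of $u_\nu$. If $u_{\nu'}$ vanishes at one point of $\gamma$, then $\gamma$ is also an integral curve of $u_{\nu+\nu'}$, so $u_{\nu'}$ vanishes along all of $\gamma$. Hence the rank of $\psi_w$ is constant along $\gamma$.

The rank is also constant on each fiber of $\psi_w$. So a fiber on which it is maximal is a compact submanifold with tangent spaces $\ker d\psi_w$. Every point is joined to this fiber by a normal geodesic, which is an integral curve of some $u_\nu$. The rank is therefore maximal everywhere.

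Each linear vector field $v\mapsto\theta_y(Y)v$ takes values in $D_v$. By constancy of the rank, it lifts through $\psi_w$ to a smooth field on $\mathbb S^n$, so its flow preserves $\psi_w(\mathbb S^n)$. It follows that $\psi_w(\mathbb S^n)=\mathsf H_0w$. This set is compact, so it equals $\mathsf Hw$. A surjective map of constant rank is a submersion, and (6.1) says that it is Riemannian. ∎

**Lemma 6.4.** *If $\mathsf H$ is nontrivial, then $n\in\{3,7\}$. If $n=7$, every orbit other than a fixed point has dimension $7$.*

*Proof.* Let $B$ be the universal cover of an orbit $\mathsf Hw$ of positive dimension. The lift $\psi\colon\mathbb S^n\to B$ of $\psi_w$ has connected fibers, so by (S1) it is an isometry or a Hopf fibration. It factors through an orbit map $\widetilde{\mathsf H}\to B$ of the universal covering group.

Suppose that $\psi$ is a Hopf fibration. By (S4), we may identify $B$ with the base of a standard Hopf map $\beta\colon\mathbb S^n\to B$ so that $\widetilde{\mathsf H}$ acts through one of the linear groups $\mathsf G$ listed there. Then $\psi=\beta\circ f$, where $f$ is a composite $\mathbb S^n\to\mathsf G\to\mathbb S^n$. By the homotopy sequences of the two fibrations, both $\psi$ and $\beta$ generate the infinite cyclic group $\pi_n(B)/\text{torsion}$. Hence $\deg f=\pm1$.

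In either case, a homotopy equivalence of $\mathbb S^n$ factors through a Lie group. So $\mathbb S^n$ is an $H$-space, and $n\in\{3,7\}$ by [Ada60]. If $n=7$ and $\psi$ were a Hopf fibration, then $\mathsf G\subseteq\mathsf{SU}_4$. This is impossible, because the image of $\pi_7(\mathsf{SU}_4)\to\pi_7(\mathbb S^7)$ has index $|\pi_6(\mathsf{SU}_3)|=6$. ∎

**Proposition 6.5.** *If $d=n$, then $\mathcal F'$ is as in item (a), (b) or (d) of Theorem D.*

*Proof.* If $\mathsf H$ is trivial, we get (b). Otherwise, let $U\neq0$ be the orthogonal complement of the fixed space of $\mathsf H$, and let $S(U)$ be its unit sphere.

*Step 1: either $n=3$ and $\mathfrak h\cong\mathfrak{su}_2$, or $\dim U=n+1$ and $\mathsf H$ is transitive on $S(U)$.*

If $n=7$, the orbits form a homogeneous regular foliation of $S(U)$ of dimension $7$. By (S1) and (S3), it has a single leaf.

Let $n=3$. The group $\mathsf H$ acts effectively on a principal orbit, which is covered by $\mathbb S^2$ or $\mathbb S^3$. Suppose that $\mathfrak h\not\cong\mathfrak{su}_2$. By (S4), the principal orbits have dimension $3$, and $\mathsf H$ has a normal subgroup $\mathsf S$ with Lie algebra $\mathfrak{su}_2$ that is transitive on them. Then $\mathsf S$ is transitive on every orbit, so it fixes no nonzero vector of $U$.

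Choose a closed connected subgroup $\mathsf H'$ with $\mathsf S\subseteq\mathsf H'\subseteq\mathsf H$ and Lie algebra $\mathfrak u_2$. Its principal isotropy group contains a circle $\mathsf C$, which is not central because the action is effective. We have $U=\mathsf H'\cdot U^{\mathsf C}$, and a maximal torus containing $\mathsf C$ preserves $U^{\mathsf C}$. Hence $\dim U-\dim U^{\mathsf C}\le2$. Every irreducible $\mathsf H'$-summand of $U\otimes\mathbb C$ has some dimension $j\ge2$. The weights of $\mathsf C$ on it are distinct, so at least $j-1$ of them are nonzero. This forces $\dim U\le4$, and so $S(U)$ is a single three-dimensional orbit.

*Step 2: the case $n=3$ and $\mathfrak h\cong\mathfrak{su}_2$.*

The functionals $A\mapsto\langle Av,\lambda\rangle$ form a nonzero invariant cone in $\mathfrak h^*$, so they exhaust $\mathfrak h^*$. By (6.1), the quadratic form $\alpha\mapsto|\alpha\circ\theta_y|^2$ on $\mathfrak h^*$ is independent of $y$. In particular, the image of $\theta_y$ is a fixed subspace of $\mathfrak h$. By the Maurer–Cartan equation it is a subalgebra, and so it is the Lie algebra of $\mathsf H_0$. It is not abelian, since $\mathsf H_0$ is dense in $\mathsf H$, and hence it equals $\mathfrak h$.

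Thus $a$ lifts to an isometry from $\mathbb S^3$ onto $\mathsf{SU}_2$ with a right-invariant metric. Under this identification, the leaves are the orbits of the isometric action $g\cdot(y,w)=(yg^{-1},a(g)w)$. This is case (a).

*Step 3: the transitive case.*

For $|w|=1$, the map $\psi_w$ is an isometry from $\mathbb S^n$ onto $(S(U),g_Q)$, where $g_Q$ is dual to $Q$. We show that $g_Q$ is the standard metric.

On orthonormal pairs in $U$, the value $Q(v,\lambda)$ depends only on the plane spanned by $v$ and $\lambda$. Let $c>0$ be its maximum or its minimum, and consider the great circle in a plane where $c$ is attained. The function $Q-c|\lambda|^2$ on $T^*S(U)$ does not change sign, and it vanishes along the lift of this circle. So it is critical there, and the Hamiltonian fields of $Q$ and $c|\lambda|^2$ agree along the lift. The circle is therefore a simple closed $g_Q$-geodesic of length $2\pi/\sqrt c$. As $g_Q$ is isometric to the unit round metric, $c=1$. Hence $g_Q$ is standard.

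Each $\psi_w$ is thus the restriction of a linear map. So $a(y)w$ extends to a bilinear map $\mathbb R^{n+1}\times U\to U$ with $|a(y)w|=|y||w|$. By Hurwitz's theorem on composition algebras, orthogonal identifications of the three spaces turn it into the multiplication of quaternions or of octonions. For $n=3$, the leaves are the orbits of $g\cdot(y,w,w')=(yg^{-1},gw,w')$, which is case (a). For $n=7$ we get (d). ∎

### 6.3. The proof of Theorem D

It remains to replace the screw datum by Killing fields of $Z$.

**Lemma 6.6.** *Each field $V=V_a$ from the proof of Theorem A differs from an element of $\mathfrak{so}_{n+1}\oplus\mathfrak{so}_m$ by a field tangent to $\mathcal F'$.*

*Proof.* The field $V$ induces Killing fields on the local quotients of $\mathcal F'$, and it is tangent to the sets $\mathbb S^n\times S_r$. Since $h_s$ preserves both $\mathcal F$ and $\partial_a$, the field $(h_s)_*V-V$ is tangent to $\mathcal F'$. So $V$ is a transverse Killing field for every metric $g_{\mathbb S}+s^2g_{\mathbb R}$. Consequently, the quadratic forms $|u|^2$ and $|\nu|^2$ on horizontal covectors $(u,\nu)$ each descend to the local quotients, and each is preserved by $V$.

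*Cases (b) and (c), and case (a) with $\mathsf G$ trivial.* The quotient is $\mathbb R^m$, $\mathbb S^8\times\mathbb R^m$ or $Z$, respectively. The induced Killing field lifts, by (S3) in the second case.

*Case (d).* The induced field on $\mathbb O\oplus\mathbb R^{m-8}$ commutes with homotheties and is tangent to spheres, so it lies in $\mathfrak{so}_m$. It preserves $Q$, and hence the subspace $\mathbb R^{m-8}=\{v\mid Q(v,\cdot)=0\}$. Its $\mathfrak{so}_{m-8}$-component lifts trivially. Its component $C\in\mathfrak{so}_8$ lifts by triality: there are $A,B\in\mathfrak{so}_8$ with $C(yw)=(Ay)w+y(Bw)$.

*Case (a) with $\mathsf G=\mathsf{SU}_2$.* Extend $V$ to $(\mathbb R^{n+1}\setminus\{0\})\times\mathbb R^m=\mathbb R_{>0}\times Z$, independently of the radial coordinate. By the first paragraph, it is a transverse Killing field for the Euclidean metric. Passing to the metric completion, its flow gives a one-parameter group of isometries of $(\mathbb R^{n+1}\oplus\mathbb R^m)/\mathsf G$ that preserves the norms of both components.

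For an orthogonal representation of a compact group, every element of the identity component of the isometry group of the orbit space lifts to an equivariant isometry [Men21, Th. A]. Our one-parameter group therefore lies in the image of the compact group of $\mathsf G$-equivariant elements of $\mathsf O_{n+1}\times\mathsf O_m$. So it lifts to a one-parameter subgroup, whose generator is the required field.

*Case (a) with $\mathsf G=\mathbb R$.* Let $K$ be the action field, and put $\chi=\langle K,\cdot\rangle/|K|^2$. Call a locally defined function *basic* if it is constant on plaques. Restriction to $Z$ identifies the basic functions of $\mathcal F$ with those of $\mathcal F'$, and it turns $\partial_b$ into $-V_b$.

By Lemma 4.2, the Laplacian of $\mathbb S^n\times\mathbb R^k$ preserves basic functions. It commutes with $\partial_a$, and under restriction it becomes $\Delta_Z+\sum_bV_b^2$. So $V$ commutes with $\Delta_Z$ on basic functions. On a local quotient $B$ we have $\Delta_Z=\Delta_B+\nabla\log|K|$, and $V$ commutes with $\Delta_B$. Hence $V(\log|K|)$ is constant. Evaluating at a maximum of $|K|$ on $\mathbb S^n\times\{0\}$ shows that $V(|K|)=0$.

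For horizontal vectors $\xi=(u,\nu)$ and $\xi'=(u',\nu')$, O'Neill's formula reads
$$R_B(\xi,\xi',\xi',\xi)=|u\wedge u'|^2+\tfrac34|K|^2\,d\chi(\xi,\xi')^2.$$
The flow of $V$ preserves $R_B$, the term $|u\wedge u'|^2$ and $|K|$. By continuity in time, it also preserves the basic form $d\chi$. Since $Z$ is simply connected, $\iota_Vd\chi=df$ for a function $f$. Put $V'=V-(\chi(V)+f)K$. Then $\mathcal L_{V'}\chi=df-df=0$. So $V'$ preserves $\chi$, $|K|$ and the transverse metric, which makes it a Killing field of $Z$. It is tangent to $\mathbb S^n\times\{0\}$, so it lies in $\mathfrak{so}_{n+1}\oplus\mathfrak{so}_m$. ∎

*Proof of Theorem D.* By Propositions 6.2 and 6.5, $\mathcal F'$ is on the list. Let $\mathfrak n\subseteq\mathfrak{so}_{n+1}\oplus\mathfrak{so}_m$ be the subalgebra preserving $\mathcal F'$, and let $\mathfrak f$ be the ideal of fields tangent to $\mathcal F'$. As $\mathfrak n$ is compact, $\mathfrak f$ has a complementary ideal $\mathfrak n'$. By Lemma 6.6, we may take $V_1,\dots,V_l\in\mathfrak n'$ without changing $\mathcal F$. Each bracket $[V_a,V_b]=[V_a+\partial_a,V_b+\partial_b]$ is tangent to $\mathcal F'$, so it lies in $\mathfrak f\cap\mathfrak n'=0$. The $V_a$ thus generate the homomorphism $\rho$.

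Conversely, (a), (b) and (c) are evidently Riemannian foliations. In (d), condition (6.1) holds because $y\mapsto yw$ is an isometry of $\mathbb S^7$ whenever $|w|=1$. Lemma 5.1 then applies in all four cases.

In cases (a) and (b), the leaves of $\mathcal F$ are the orbits of the group generated by the screw motions $(z,x')\mapsto(\rho(x)z,x'+x)$ together with $\mathsf G$ or $\mathsf{SO}_{n+1}$, respectively. For $l=0$, the foliation (c) is inhomogeneous by (S3).

Finally, consider (d) with $l=0$. A Killing field tangent to it is a pair $A,B\in\mathfrak{so}_8$ with $(Ay)w+y(Bw)=0$. Put $c=A1$. Setting $y=1$ gives $Bw=-cw$, and setting $w=1$ then gives $Ay=yc$. So $(yc)w=y(cw)$ for all $y,w\in\mathbb O$, which forces $c$ to be real. Since $A$ is skew-symmetric, $c=0$. Hence (d) is inhomogeneous as well. ∎

## References

[Ada60] J. F. Adams, On the non-existence of elements of Hopf invariant one, *Ann. of Math.* **72** (1960), 20–104.

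[AR15] M. M. Alexandrino and M. Radeschi, Isometries between leaf spaces, *Geom. Dedicata* **174** (2015), 193–201.

[AT08] M. M. Alexandrino and D. Töben, Equifocality of a singular Riemannian foliation, *Proc. Amer. Math. Soc.* **136** (2008), 3271–3280.

[Bol07] C. Boltner, *On the structure of equidistant foliations of Euclidean space*, Ph.D. thesis, Universität Augsburg, 2007. arXiv:0712.0245.

[CG72] J. Cheeger and D. Gromoll, On the structure of complete manifolds of nonnegative curvature, *Ann. of Math.* **96** (1972), 413–443.

[FGLT15] L. Florit, O. Goertsches, A. Lytchak and D. Töben, Riemannian foliations on contractible manifolds, *Münster J. Math.* **8** (2015), 1–16.

[GG88] D. Gromoll and K. Grove, The low-dimensional metric foliations of Euclidean spheres, *J. Differential Geom.* **28** (1988), 143–156.

[Gro02] K. Grove, Geometry of, and via, symmetries, in: *Conformal, Riemannian and Lagrangian geometry*, Univ. Lecture Ser. 27, Amer. Math. Soc., 2002, 31–53.

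[GT03] D. Gromoll and K. Tapp, Nonnegatively curved metrics on $S^2\times\mathbb R^2$, *Geom. Dedicata* **99** (2003), 127–136.

[GW97] D. Gromoll and G. Walschap, Metric fibrations in Euclidean space, *Asian J. Math.* **1** (1997), 716–728.

[GW01] D. Gromoll and G. Walschap, The metric fibrations of Euclidean space, *J. Differential Geom.* **57** (2001), 233–238.

[GWZ86] H. Gluck, F. Warner and W. Ziller, The geometry of the Hopf fibrations, *Enseign. Math.* **32** (1986), 173–198.

[LMR25] S. Lin, R. A. E. Mendes and M. Radeschi, Manifold submetries from compact homogeneous spaces, 2025. arXiv:2512.16606.

[LR22] X. Liu and M. Radeschi, Polar foliations on symmetric spaces and mean curvature flow, *J. Reine Angew. Math.* **791** (2022), 135–155.

[LT10] A. Lytchak and G. Thorbergsson, Curvature explosion in quotients and applications, *J. Differential Geom.* **85** (2010), 117–139.

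[LW16] A. Lytchak and B. Wilking, Riemannian foliations of spheres, *Geom. Topol.* **20** (2016), 1257–1274.

[LW24] A. Lytchak and B. Wilking, Smoothness of submetries, 2024. arXiv:2411.15324.

[Lyt14] A. Lytchak, Polar foliations of symmetric spaces, *Geom. Funct. Anal.* **24** (2014), 1298–1315.

[Men21] R. A. E. Mendes, Lifting isometries of orbit spaces, *Bull. Lond. Math. Soc.* **53** (2021). arXiv:2004.00097.

[Mol88] P. Molino, *Riemannian foliations*, Progress in Mathematics 73, Birkhäuser, 1988.

[Oni94] A. L. Onishchik, *Topology of transitive transformation groups*, Johann Ambrosius Barth, Leipzig, 1994.

[OST26] T. Otero, I. Solonenko and H. Tamaru, Cohomogeneity one actions on symmetric spaces of mixed type, 2026. arXiv:2606.19323.

[SW20] L. D. Sperança and S. Weil, The metric foliations on Euclidean spaces, *Math. Z.* **295** (2020). arXiv:1806.09580.

[Wil01] B. Wilking, Index parity of closed geodesics and rigidity of Hopf fibrations, *Invent. Math.* **144** (2001), 281–295.

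[Wil07] B. Wilking, A duality theorem for Riemannian foliations in nonnegative sectional curvature, *Geom. Funct. Anal.* **17** (2007), 1297–1320.

[Wol11] J. A. Wolf, *Spaces of constant curvature*, sixth edition, AMS Chelsea Publishing, 2011.
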